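\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\erf}{erf}

\title[Mixing of the noisy voter model on transitive graphs]{Mixing time, cut-off and profile of the noisy voter model on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convergence in total variation of the noisy voter model on an arbitrary finite vertex-transitive graph, with arbitrary noise intensity $\theta$ and from an arbitrary initial configuration. The mixing window is always $\mc O(1/\theta)$. The worst-case mixing time is $\frac1{2\theta}\log N+\mc O(1/\theta)$, where $N=\sum_k\theta/(\theta+\lambda_k)$ and the $\lambda_k$ are the eigenvalues of the Laplacian, and there is cut-off if and only if $N\to\infty$. From a given configuration, we express the mixing time in terms of one and two random walks, with an error $\mc O(\theta^{-1}\log\log 3N)$. For vanishing noise, we prove on expanders, hypercubes and tori of dimension at least three the Gaussian profile that Aljovin, Jara and Xiang conjectured for the complete graph. The main tool is a regularity estimate for the derivatives of all orders of the semigroup.
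\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The way the noisy voter model approaches equilibrium depends on the graph, on the intensity of the noise and on the initial configuration. In this paper all three vary. Our main estimates hold on every finite vertex-transitive graph, with constants that depend only on the law used to resample opinions.

The graph and the noise enter through a single number $N$, which plays the role of the number of independent voters. We show that the model mixes like $N$ independent spins: it has the same window, the same worst-case mixing time and, under a transience condition, the same profile. We also show that the model has forgotten a given initial configuration once its one-site marginals have relaxed and its pair correlations have been built.

\subsection{Noisy voter model}
In the voter model \cite{CliSud,HolLig}, each site of a graph copies at random times the opinion of a neighbor. In the noisy version of Granovsky and Madras \cite{GraMad}, each site also resamples its opinion at rate $\theta$. The chain is ergodic, but in general it is not reversible and its invariant measure is not explicit. Small noise makes the invariant measure strongly correlated; see \cite{PymRiv} for the fluctuations of its density.

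\subsection{Mixing properties}
For fixed $\theta$, Cox, Peres and Steif \cite{CoxPerSte} proved worst-case cut-off at time $\frac1{2\theta}\log n$ on graphs with $n$ vertices and comparable degrees. Lubetzky and Sly \cite{LubSly} found faster initial conditions on the cycle. Caddeo and Lubetzky \cite{CadLub} then treated every initial condition, for fixed $\theta$ and graphs whose balls grow at most like $\exp(r^{1-\alpha})$. They proved cut-off at the maximum of an autocorrelation time and $\frac1{4\theta}\log n$, with an error $\mc O((\log n)^{1-\alpha/2})$.

Aljovin, Jara and Xiang \cite{AJX} studied the complete graph with $\theta$ of order $1/n$, where they found no cut-off in Kantorovich distance. They conjectured cut-off with a Gaussian profile for $1/n\ll\theta\ll1$.

We locate the transition between these two behaviors on every transitive graph (Theorem \ref{worst}), and we prove the conjectured profile well beyond the complete graph (Theorem \ref{profile}). Theorem \ref{location} gives the mixing time from every initial condition, with no assumption on growth or noise. It shows that the term $\frac1{4\theta}\log n$ of \cite{CadLub} must be replaced by a smaller one on expanders.

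\subsection{Main ideas}
The semigroup method of \cite{AJX} starts from bounds on the derivatives of the Wright--Fisher semigroup. We prove such bounds for the particle system itself. First, the discrete derivatives of all orders are propagated by coalescing random walks (Lemma \ref{commute}). Second, after a time of order $1/\theta$ every bounded function is smooth at the scale of a typical cluster (Lemma \ref{smooth}). These are analogues of the gradient commutation and of the reverse Poincar\'e inequality for diffusions \cite{BGL}. For the second one we condition on the genealogy and regard each tree as a noisy channel, an idea taken from \cite{CoxPerSte}, which builds on \cite{EKPS}.

Pedrotti and Salez \cite{PedSal1,PedSal2} showed that local Poincar\'e inequalities bound mixing windows. We follow their principle with a weaker input, a variance bound for smooth functions (Lemma \ref{variance}). To obtain the mixing time and the profile, we differentiate the law of the process with respect to its initial condition.

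\section{Notation and results}

\subsection{The noisy voter model}
Let $V$ be a set of $n$ \emph{sites}, let $Q$ be a finite set of at least two \emph{opinions}, and let $\nu$ be a probability measure on $Q$ with $\nu_*:=\min_i\nu(i)>0$. Fix $\theta>0$ and rates $q(x,y)\ge0$ with $q(x,x)=0$. For $\eta\in Q^V$, let $\eta^{x,i}$ be $\eta$ with the opinion at $x$ set to $i$. The \emph{noisy voter model} $(\eta(t);t\ge0)$ has generator
\[
Lf(\eta):=\sum_{x,y}q(x,y)\big(f(\eta^{x,\eta_y})-f(\eta)\big)+\theta\sum_{x,i}\nu(i)\big(f(\eta^{x,i})-f(\eta)\big).
\]
We denote by $P_t$ its semigroup, by $\pi$ its invariant measure and by $\Gamma(f,g):=L(fg)-fLg-gLf$ its carr\'e du champ.

Let $\Delta$ be the generator of the random walk with rates $q$, let $p_t:=e^{t\Delta}$ and let $q(x):=\sum_yq(x,y)$. We call $q$ \emph{transitive} if it is symmetric and the permutations preserving it act transitively on $V$. \emph{Except in Theorem \ref{general} and its proof, $q$ is transitive.} We write $\bar q:=q(x)$ and $\bar p_t:=p_t(x,x)$. With $0=\lambda_1\le\dots\le\lambda_n$ the eigenvalues of $-\Delta$, define
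\[
N:=\sum_{k=1}^n\frac{\theta}{\theta+\lambda_k}\in[1,n],\qquad\rho:=\frac Nn.
\]
The letter $C$ denotes finite constants that depend only on $\nu$, unless we say otherwise. For any array of numbers, $\|\cdot\|$ is the Euclidean norm.

\subsection{The total variation distance}
Let $\tv(\mu,\mu'):=\max_A|\mu(A)-\mu'(A)|$. For an initial law $\sigma$ and $\eps\in(0,1)$, set
\[
d(t;\sigma):=\tv(\sigma P_t,\pi),\qquad\tmix(\eps;\sigma):=\inf\{t\ge0;\,d(t;\sigma)\le\eps\}.
\]
A sequence of models has \emph{cut-off} from $\sigma$ if $\tmix(\eps;\sigma)/\tmix(1-\eps;\sigma)\to1$ for every $\eps$. Worst-case cut-off is defined in the same way with $\max_\sigma\tmix(\eps;\sigma)$.

From now on $\sigma=\bigotimes_x\sigma_x$ is a product measure. This includes every deterministic configuration. The deviation of the one-site marginals is
\[
m_t(x,i):=\bb P^\sigma(\eta_x(t)=i)-\nu(i)=e^{-\theta t}\sum_yp_t(x,y)\big(\sigma_y(i)-\nu(i)\big).
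\]
Let $\tau$ be the meeting time of two independent walks started at $x$ and $y$, and let
\[
R_t(x,y):=\bb E_{x,y}\big[e^{-2\theta\tau};\tau>t\big].
\]
This is the part of the equilibrium correlation that is older than $t$. Define
\[
T_1(\sigma):=\inf\{t\ge0;\,\rho\|m_t\|^2\le1\},\qquad T_2:=\inf\{t\ge0;\,\rho\|R_t\|\le1\}.
\]

\subsection{Mixing times and sharp convergence}
The first result bounds the window, both for the convergence to equilibrium and for the merging of two initial conditions.

\begin{theorem}\label{window}
Let $\sigma'$ be a product measure or $\pi$, and let $d(t):=\tv(\sigma P_t,\sigma'P_t)$. For all $s,t\ge0$,
\[
d(t+s)^2\big(1-d(t)\big)\le Ce^{-2\theta s}.
\]
In particular, $\tmix(\eps;\sigma)-\tmix(1-\eps;\sigma)\le\theta^{-1}\big(\frac32\log\frac1\eps+C\big)$.
\end{theorem}

\begin{theorem}\label{worst}
For every $t\ge0$,
\[
1-\frac{Ce^{2\theta t}}N\le\max_\sigma d(t;\sigma)\le C\sqrt N\,e^{-\theta t}.
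\]
For fixed $\nu$, a sequence of models has worst-case cut-off if and only if $N\to\infty$.
\end{theorem}

For the rate-one walk on the torus $(\bb Z/\ell\bb Z)^d$ and $\theta\le1$, the number $N$ is of order $1+n\sqrt\theta$ if $d=1$, of order $1+n\theta\log\frac2\theta$ if $d=2$, and of order $1+n\theta$ if $d\ge3$. Cut-off thus holds exactly when $\theta\gg n^{-2}$, $\theta\gg(n\log n)^{-1}$ and $\theta\gg n^{-1}$, respectively.

\begin{theorem}\label{location}
Let $T:=\max\{T_1(\sigma),T_2\}$. For every $\eps\in(0,1)$ there is $C=C(\nu,\eps)$ such that
\[
T-\frac C\theta\le\tmix(\eps;\sigma)\le T+\frac{\log\log3N+C}\theta.
\]
\end{theorem}

\begin{theorem}\label{profile}
Fix $\nu$ and consider a sequence of models such that
\begin{equation}\label{transient}
\bar q\rho=\mc O(\theta)\qquad\text{and}\qquad\sum_ke^{-\lambda_k/\theta}=o(N).
\end{equation}
Fix $s\in\bb R$ and let $t:=\theta^{-1}(\frac12\log N+s)$. Uniformly in $\sigma$,
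\[
d(t;\sigma)=\erf\sqrt{\mc V/8}+o(1),\qquad\mc V:=\frac\rho\theta\sum_{i\in Q}\frac{\langle m_t(\cdot,i),(\theta-\Delta)m_t(\cdot,i)\rangle}{\nu(i)}.
\]
In particular, $\max_\sigma d(t;\sigma)\to\erf\big(e^{-s}\sqrt{(1-\nu_*)/(8\nu_*)}\big)$.
\end{theorem}

Condition \eqref{transient} holds in the whole range $1/n\ll\theta\ll1$ for rate-one walks on transitive expanders, on hypercubes and on tori of dimension $d\ge3$. The conjecture of \cite{AJX} concerns $q\equiv1/n$ and $\theta=(a+b)r_n/n$ with $1\ll r_n\ll n$. There $N\sim(a+b)r_n$, and we get a Gaussian profile at time $\frac{n}{2(a+b)r_n}\log r_n$ with window $\frac n{(a+b)r_n}$. (The ratio $n/r_n$ is printed upside down in \cite{AJX}.)

\begin{remark}
On a bipartite graph with two equally likely opinions, the alternating configuration minimizes $\|m_t\|$ among configurations. It is therefore the fastest one at every noise intensity, up to the error in Theorem \ref{location}.

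By \eqref{green} below and the Markov property, $\rho R_t\le\theta e^{-2\theta t}p_t(\theta-\Delta)^{-1}p_t$ entrywise. Hence $T_2\le\frac{\log 2N}{4(\theta+\lambda_2)}+\frac1\theta$. This is sharp for fixed $\theta$ and the rate-one walk on transitive $d$-regular Ramanujan graphs of diverging girth, where $\lambda_2\ge\lambda_*:=1-2\sqrt{d-1}/d$. Indeed, on the tree the distance between two walks is a biased walk, so the density of $\tau$ decays at exponential rate $2\lambda_*$. Thus $\liminf_n\|R_s\|^2/n\ge e^{-4(\theta+\lambda_*)s-o(s)}$, and the log-convexity of $\|R_t\|$ gives $T_2\sim\frac{\log n}{4(\theta+\lambda_*)}$. In the bipartite case the alternating configuration has cut-off at $\log n/\min\{2\theta+4,4\theta+4\lambda_*\}$, which is smaller than $\frac1{4\theta}\log n$ when $\theta<2$.
\end{remark}

When the noise is not small, symmetry can be replaced by the assumptions of \cite{CoxPerSte}. They cover all connected graphs of bounded degree.

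\begin{theorem}\label{general}
Let $q$ be any rates with $\max_xq(x)\le K\theta$ and with a stationary law $\varpi$ such that $\max\varpi\le K\min\varpi$. Set $\rho:=1$ and let $C$ depend also on $K$. Then Theorem \ref{window} holds, $\tmix(\eps;\sigma)\ge T_1(\sigma)-C(\eps)/\theta$, and there is cut-off from every sequence of configurations as $n\to\infty$. If $\varpi$ is reversible, the upper bound of Theorem \ref{location} holds with $N=n$ and $T_2=\frac1{4\theta}\log n$.
\end{theorem}

We do not obtain the profile when \eqref{transient} fails. Our estimates also do not resolve times shorter than $1/\theta$, such as the thermalization time of \cite{AJX}.

After a change of time we can, and do, assume that $\theta=1$.

\section{\emph{A priori} estimates for the dual process}

\subsection{The graphical construction}
At rate $q(x,y)$ we draw an \emph{arrow}, at which $x$ copies $y$. At rate $1$ we put at each site a \emph{mark}, carrying a new opinion with law $\nu$. Following the arrows backwards from a space-time point gives its \emph{ancestral line}. These lines are coalescing random walks. A point \emph{descends} from $(z,s)$ if its line reaches $(z,s)$ without meeting a mark. Let $\mc C_z(t)$ be the set of $x$ such that $(x,t)$ descends from $(z,0)$. These sets are disjoint.

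For non-empty $A,B\subseteq V$, let $\mc K_t(B,A)$ be the probability that the lines from $B\times\{t\}$ meet no mark and end exactly on $A\times\{0\}$. Then $\mc K_t=e^{t\mc L}$, where
\begin{equation}\label{dualgen}
(\beta\mc L)(A)=\sum_{y\in A,\,x\notin A}q(x,y)\big(\beta(A-y+x)+\beta(A+x)\big)-\sum_{y\in A}\big(1+q(y)\big)\beta(A).
\end{equation}
Since $k$ disjoint lines avoid the marks with probability $e^{-kt}$,
\begin{equation}\label{survive}
\sum_{|A|=k}\mc K_t(B,A)\le e^{-kt}.
\end{equation}
For $w>0$ define
\[
\beta^w_t(A):=\sum_Bw^{|B|}\mc K_t(B,A)=\bb E\prod_{z\in A}\big((1+w)^{|\mc C_z(t)|}-1\big),\qquad\kappa^w_t(y):=\sum_xq(x,y)\beta^w_t(\{x,y\}).
\]
By transitivity, $\beta_t^w:=\beta_t^w(\{z\})$ and $\kappa^w_t:=\kappa_t^w(z)$ do not depend on $z$.

The next lemma is a version of the negative correlation inequalities of \cite{Arr,BerKes}.

\begin{lemma}\label{negative}
Let $z\notin A$. Let $F$ be an increasing function of $(\mc C_y(t);y\in A)$ and let $F'$ be an increasing function of $\mc C_z(t)$. Then $\bb E[FF']\le\bb E[F]\bb E[F']$. The same holds if marks are ignored.
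\end{lemma}

\begin{proof}
Both $(\mc C_y;y\in A)$ and $\mc C_z$ are Markov chains, and the construction preserves inclusion. Their semigroups $U_r$, $U'_r$ thus preserve increasing functions. An event that changes both chains moves one site from one to the other, so the two increments have opposite signs. By Dynkin's formula, the expectation of $U_{t-r}F\cdot U'_{t-r}F'$ at time $r$ is non-increasing in $r$. Compare $r=0$ with $r=t$.
\end{proof}

In particular, by \eqref{dualgen},
\begin{equation}\label{betaode}
\beta^w_t(A)\le\prod_{z\in A}\beta^w_t(\{z\}),\qquad\partial_t\beta_t^w=-\beta^w_t+\kappa^w_t,\qquad\kappa^w_t\le\bar q(\beta^w_t)^2.
\end{equation}

\subsection{Two random walks}
Let $G_a:=(a-\Delta)^{-1}$, so that $G_1(x,x)=\rho$. The function $G_a$ is constant on the diagonal and solves $(\Delta_x+\Delta_y)G_a=2aG_a$ off it. Therefore
\begin{equation}\label{green}
\bb E_{x,y}[e^{-2a\tau}]=\frac{G_a(x,y)}{G_a(x,x)},\qquad\sum_yq(x,y)\big(1-\bb E_{x,y}[e^{-2a\tau}]\big)=\frac1{G_a(x,x)}-a.
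\end{equation}
Let $S(t):=e^{-2t}\sum_yq(x,y)\bb P_{x,y}(\tau>t)$. Taking $a=\frac12$ and $a=1$, we get
\begin{equation}\label{escape}
\int_0^\infty e^tS(t)dt\le\frac1\rho,\qquad\sum_y\bb E_{x,y}[e^{-\tau}]\le\frac2\rho,\qquad\|R_0\|^2\le\frac n\rho.
\end{equation}
The restriction $\mc L_2$ of $\mc L$ to two-point sets is symmetric, $\mc L_2\le-2$, and $R_t=e^{t\mc L_2}R_0$. Also $m_t=e^{t(\Delta-1)}m_0$ and $\|m_0\|^2\le2n$. Hence $e^{2t}\|R_t\|$ and $e^t\|m_t\|$ are non-increasing and log-convex, and $T_1,T_2\le\frac12\log2N$.

\subsection{The size of the clusters}
Let $c_x(\eta):=1+\sum_yq(x,y)\one\{\eta_y\ne\eta_x\}$, and let $\gamma(t):=\max_{x,\eta}P_tc_x(\eta)$, a non-increasing function. The next proposition says that clusters have density about $\rho$ and size about $1/\rho$. Part (a) is essentially in \cite{HLYZ}; we give a short proof.

\begin{proposition}\label{apriori}
Let $\Lambda:=33$ and $w_0:=\rho/\Lambda$.
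\begin{itemize}
\item[(a)] $\bb P(\mc C_z(t)\neq\varnothing)\le\Lambda\rho e^{-t}/\min\{t,1\}$ for every $t>0$.
\item[(b)] If $w\le w_0$, then $\beta_t^w(\{z\})\le\Lambda we^{-t}$ and $\int_0^\infty\kappa^w_t(z)dt\le\Lambda w$.
\item[(c)] $\int_0^1\gamma(t)dt\le\Lambda/\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Ignore the marks first. Let $u_t(A)$ be the probability that $\mc C_z(t)\ne\varnothing$ for all $z\in A$, that is, that coalescing walks started from all sites cover $A$ at time $t$. Then
\[
\partial_tu(A)=\sum_{y\in A,\,x\notin A}q(x,y)\big(u(A-y+x)-u(A+x)\big)-\bar q|A|u(A).
\]
Let $\delta:=u(\{z\})$, and let $U$ be the matrix $u(\{y,z\})$ with zeros on the diagonal. We have $\delta'=-\sum_xq(x,y)U(x,y)$. Lemma \ref{negative} gives $u(\{x,y,z\})\le U(x,y)\delta$, so that
\[
U'(y,z)\ge(\Delta U+U\Delta)(y,z)+2\delta\delta'+2\delta'\one\{y=z\}.
\]
Let $\mc E:=\frac1n\sum_{y,z}G_1(y,z)U(y,z)$. Since $G_1$ is stochastic and $G_1\Delta=G_1-I$,
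\[
(\mc E-\delta^2-2\rho\delta)'\ge2\mc E.
\]
Lemma \ref{negative} gives $\mc E\le\delta^2$. The matrix with entries $U(y,z)+\delta\one\{y=z\}-\delta^2$ is a covariance and $G_1$ is positive definite, so $\mc E\ge\delta^2-\rho\delta$. It follows that $\int_t^{2t}2\mc E\le3\rho\delta_t$.

Let $t_0\le1$ and suppose that $\delta_{t_0}\ge2\rho$. Then $2\mc E\ge\delta^2$ on $[0,t_0]$, whence $(2t\delta_{2t})^2\le12\rho\,t\delta_t$ for $t\le t_0/2$. Taking suprema gives $t_0\delta_{t_0}\le12\rho$. This also holds if $\delta_{t_0}<2\rho$. After time $1$, the marks make the density decay at rate at least $1$. Since $12e\le\Lambda$, (a) follows.

(b) By Lemma \ref{negative}, for $|A|=2$ the terms $\beta(A+x)$ in \eqref{dualgen} add up to at most $2\kappa_t\beta_t$. Duhamel's formula for $\mc L_2$ gives
\[
\kappa_t\le w^2S(t)+2\int_0^tS(t-u)\kappa_u\beta_u\,du.
\]
Let $I(t):=\int_0^te^u\kappa_udu$, so that $\beta_t=e^{-t}(w+I(t))$. By \eqref{escape}, $\rho I\le w^2+2(w+I)I$. As $5w<\rho$, the continuous function $I$ never reaches $w$.

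(c) Two sites agree if their lines merge before meeting a mark. Thus $\bb P(\eta_x(t)\ne\eta_y(t))\le1-\bb E_{x,y}[e^{-2\tau}]+e^{-2t}\bb P_{x,y}(\tau>t)$. By \eqref{green}, $\gamma(t)\le1/\rho+S(t)$, and \eqref{escape} concludes.
\end{proof}

\section{Regularity of the semigroup}

For $a\in\bb R^Q$ with $\sum_ia(i)=0$, let $\partial_x^af(\eta):=\sum_ia(i)f(\eta^{x,i})$. We write $\partial_x^{ij}f(\eta):=f(\eta^{x,j})-f(\eta^{x,i})$. For a non-empty set $A$ and $\vec a=(a_x;x\in A)$, define
\[
\partial_A^{\vec a}:=\prod_{x\in A}\partial_x^{a_x},\qquad D_Af:=\max_{\|a_x\|_1\le4}|\partial^{\vec a}_Af|,\qquad\mc N_wf:=\sum_{B\neq\varnothing}w^{-|B|}(D_Bf)^2.
\]
The maximum is taken pointwise in $\eta$. We abbreviate $D_x:=D_{\{x\}}$ and $|Df|^2:=\sum_x(D_xf)^2$.

\subsection{The commutation inequality}

\begin{lemma}\label{commute}
For every $f$, $A$ and $t$, we have $D_AP_tf\le\sum_B\mc K_t(B,A)P_tD_Bf$.
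\end{lemma}

\begin{proof}
Fix $\vec a$ with $\|a_x\|_1\le4$, omit it from the notation, and let $k_A:=\sum_{y\in A}(1+q(y))$. We claim that
\begin{equation}\label{commutator}
\partial_ALf-L\partial_Af=-k_A\partial_Af+\sum_{y\in A,\,x\notin A}q(x,y)\big(\partial_x^{a_y}\partial_{A-y}f+\mc R_{xy}\big),\qquad|\mc R_{xy}|\le D_{A+x}f.
\end{equation}
For $x\in A$, neither $\partial_Af$ nor the value of $f$ after an update at $x$ depends on $\eta_x$. These updates give $-k_A\partial_Af$. Updates that involve no site of $A$ commute with $\partial_A$. Suppose that $x\notin A$ copies $y\in A$. Let $j:=\eta_y$, and let $F(i,i')$ be the value of $\partial_{A-y}f$ with opinions $i$ at $x$ and $i'$ at $y$. This update contributes $q(x,y)$ times
\[
\sum_ia_y(i)\big(F(i,i)-F(j,i)\big)=\sum_ia_y(i)F(i,j)+\sum_ia_y(i)\,\partial_x^{ji}\partial_y^{ji}\partial_{A-y}f.
\]
The first sum is $\partial_x^{a_y}\partial_{A-y}f$. Each derivative in the second is bounded by $\frac14D_{A+x}f$. This proves \eqref{commutator}.

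By Duhamel's formula, $u_t(A):=D_AP_tf$ satisfies
\[
u_t(A)\le e^{-k_At}P_tu_0(A)+\int_0^te^{-k_A(t-r)}\sum_{B\ne A}\mc L(B,A)P_{t-r}u_r(B)\,dr.
\]
By \eqref{dualgen}, the claimed upper bound satisfies this relation with equality. Gronwall's inequality for the positive part of the difference ends the proof.
\end{proof}

By the Cauchy--Schwarz inequality and \eqref{survive}, for every $w>0$,
\begin{equation}\label{first}
(D_xP_tf)^2\le\beta_t^w\sum_Bw^{-|B|}\mc K_t(B,\{x\})(P_tD_Bf)^2,\qquad|DP_tf|^2\le\beta^w_te^{-t}P_t\mc N_wf.
\end{equation}

\subsection{Regularization}

\begin{lemma}\label{smooth}
The inequality $\mc N_wP_sg\le P_s(g^2)$ holds for every $g$ in each of the following cases:
\begin{itemize}
\item[(a)] $w\le w_0$ and $s\ge s(w):=\log(\rho/w)+C$;
\item[(b)] $\bar q\rho\le K$, $s\ge\eps>0$ and $w=C(\nu,K,\eps)\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<t_0\le\min\{1,s\}$. Let $\mc G$ be generated by all arrows in $[0,s]$ and by the marks in $(t_0,s]$, with their opinions. Let $\mc A$ be the set of $y$ such that $(y,t_0)$ has a descendant at time $s$. Given $\mc G$, the variable $g(\eta(s))$ is a function of the opinions on $\mc A\times\{t_0\}$. The lines of these points form disjoint trees $\mc T_z$ rooted at $(z,0)$, some of them empty. Let $k_z$ be the number of leaves of $\mc T_z$, and let $\ell_z$ be the time of its first branching, with $\ell_z:=t_0$ if there is none. Given $\mc G$, the opinions at the leaves of different trees are independent. Let $\mu_z^i$ be their law on $\mc T_z$ when the root has opinion $i$. With $b:=2/\nu_*\ge4$, set
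\[
\chi_z:=\one\{k_z\ge1\}\min\big\{(b/t_0)^{k_z},\,b/\ell_z\big\}.
\]

\emph{Step 1: if $k_z\geq1$, then $\mu_z^j\le\chi_z\mu^i_z$ for all $i,j$.} Fix the opinions of the leaves. Consider a point of the tree at time $t_0-r$ that is an ancestor of $k$ leaves. Let $u^i$ be the probability of their opinions given the opinion $i$ at this point, and let $y:=u^i/u^j$. Along an edge, $\partial_ru^i=\bar u-u^i$ with $\bar u:=\sum_l\nu(l)u^l$. So $\partial_ry=(1-y)\bar u/u^j\ge1/b$ whenever $y\le\frac12$. The function $(r/b)^k$ is at most $\frac14$ and has derivative at most $1/b$. At a branching point the ratios $y$ multiply. Hence $y\ge(r/b)^k$ throughout the tree. The same comparison on the edge of the root alone gives $y\ge\ell_z/b$ at the root.

\emph{Step 2: it suffices to prove that}
\begin{equation}\label{criterion}
\bb E\prod_{z\in A}\chi_z\le(w/16)^{|A|}\quad\text{for every }A.
\end{equation}
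Start the process from $\eta$. For each $A$ choose $\vec a$ attaining $D_AP_sg(\eta)$, and let
\[
\xi_A:=\prod_{z\in A}\sum_ia_z(i)\frac{d\mu^i_z}{d\mu_z^{\eta_z}},
\]
evaluated at the opinions of the leaves. Then $\partial_A^{\vec a}P_sg(\eta)=\bb E[g(\eta(s))\xi_A]$. Given $\mc G$, the factors are independent and centered, and by Step 1 their variances are at most $16\chi_z$. So the $\xi_A$ are orthogonal, and \eqref{criterion} gives $\bb E[\xi_A^2]\le w^{|A|}$. The lemma is then Bessel's inequality.

\emph{Step 3: case (a).} Take $t_0=1$ and expand $\chi_z\le(1+b)^{k_z}-1$ over non-empty sets of leaves. The set $\mc A$ is independent of the arrows in $[0,1]$. Lemma \ref{negative} and Proposition \ref{apriori}(a) give $\bb P(B\subseteq\mc A)\le(\Lambda\rho e^{1-s})^{|B|}$ for $s\geq2$. The lines from $B\times\{1\}$ end exactly on $A$ with probability at most $e^{|B|}\mc K_1(B,A)$. So the left side of \eqref{criterion} is at most $\beta_1^v(A)$, where $v:=b\Lambda\rho e^{2-s}$. If $16\Lambda v\le w$, then \eqref{criterion} follows from \eqref{betaode} and Proposition \ref{apriori}(b).

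\emph{Step 4: case (b).} By Jensen's inequality we may take $s=\eps\le1$. We may also take $K\geq1$. Let $v:=2\Lambda\rho/\eps$ and $t_0:=\eps/(4\Lambda K)$, so that $\bb P(B\subseteq\mc A)\le v^{|B|}$ and $v\bar qt_0\le\frac12$. We sum over the set $B$ of all leaves of the trees $\mc T_z$, $z\in A$, and over its genealogy. A genealogy is given by the branching times and by the line that branches at each of them. Between branchings, the kernel of the non-colliding lines is symmetric and substochastic. At a branching, the sum over the position of the new line gives at most $\bar q$. So the density of a given genealogy with $j$ branchings, summed over $B$, is at most $\bar q^j$. This bound factorizes over the trees, and one tree with $j$ ordered branching times has $j!$ shapes. Thus the left side of \eqref{criterion} is at most $Z^{|A|}$, where
\[
Z:=\frac{vb}{t_0}+\sum_{j\ge1}v^{j+1}\bar q^j\int_{[0,t_0]^j}\min\Big\{\Big(\frac b{t_0}\Big)^{j+1},\frac b{\min_lr_l}\Big\}dr.
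\]
The integral is at most $jt_0^{j-1}b\,(1+j\log(b/t_0))$. Hence $Z\le C(\nu,K,\eps)\rho$.
\end{proof}

\subsection{Concentration of smooth functions}
We will use the identity
\begin{equation}\label{covariance}
\Cov_{\sigma P_t}(f,g)=\Cov_\sigma(P_tf,P_tg)+\int_0^t\bb E^\sigma\big[\Gamma(P_vf,P_vg)(\eta(t-v))\big]dv.
\end{equation}

\begin{lemma}\label{variance}
Let $\mu=\sigma P_t$ or $\mu=\pi$. For every $f$ and every $u\ge0$,
\[
\Var_\mu(P_uf)\le Ce^{-2u}\mu P_u(\mc N_{w_0}f).
\]
In particular, $\Var_\mu\big(\sum_x\phi(x,\eta_x)\big)\le C\|\phi\|^2/\rho$ for every $\phi:V\times Q\to\bb R$.
\end{lemma}

\begin{proof}
Apply \eqref{covariance} to $P_uf$. By the Efron--Stein inequality the first term is at most $\sigma(|DP_{t+u}f|^2)$, and \eqref{first} bounds it as required. For the second term, use $\Gamma(g,g)\le\sum_xc_x(D_xg)^2$, \eqref{first} and $\beta_v^{w_0}\le\rho e^{-v}$. We get the bound
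\[
\rho\sum_Bw_0^{-|B|}\,\bb E\int_0^t(M_r^B)^2Y_r^B\,dr,
\]
where, with $v:=t+u-r$,
\[
M^B_r:=P_vD_Bf(\eta(r)),\qquad Y_r^B:=e^{-v}\sum_x\mc K_v(B,\{x\})c_x(\eta(r)).
\]
The process $M^B$ is a martingale. For a stopping time $\varsigma\le t$, \eqref{survive} and Proposition \ref{apriori}(c) give
\[
\bb E\Big[\int_\varsigma^tY^B_rdr\,\Big|\,\mc F_\varsigma\Big]\le e^{-2u}\int_\varsigma^te^{-2(t-r)}\gamma(r-\varsigma)dr\le\frac{2\Lambda e^{-2u}}\rho.
\]
Lemma \ref{carleson} and Jensen's inequality prove the claim for $\sigma P_t$. Letting $t\to\infty$ proves it for $\pi$.
\end{proof}

\section{The window and the mixing time}

\subsection{Proof of Theorem \ref{window}}
Let $g$ be an indicator function attaining $d(t+s)$, and let $s_0:=s(w_0)\le C$. We may assume that $s\ge s_0$. Apply Lemma \ref{variance} with $f=P_{s_0}g$ and $u=s-s_0$. By Lemma \ref{smooth}(a), $P_sg$ has variance at most $Ce^{-2s}$ under both $\sigma P_t$ and $\sigma'P_t$. Its two means differ by $d(t+s)$. Lemma \ref{overlap} concludes. \qed

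\subsection{The lower bounds}
The means of $\sum_xm_t(x,\eta_x)$ under $\sigma P_t$ and $\pi$ differ by $\|m_t\|^2$. By Lemmas \ref{variance} and \ref{overlap},
\begin{equation}\label{lower1}
1-d(t;\sigma)\le\frac C{\rho\|m_t\|^2}.
\end{equation}

\begin{lemma}\label{lower2}
If $t\ge T_1(\sigma)$, then $1-d(t;\sigma)\le C/(\rho\|R_t\|)^2$.
\end{lemma}

\begin{proof}
Fix $i\in Q$. Let $p:=\nu(i)$, $\zeta_x:=\one\{\eta_x=i\}-p$ and $F:=\sum_{x\ne y}R_t(x,y)\zeta_x\zeta_y$. We have $D_xF\le C|(R_t\zeta)(x)|$ and $D_{\{x,y\}}F\le CR_t(x,y)$, and higher derivatives vanish. By Lemma \ref{variance} and $\|m_t\|^2\le1/\rho$, the second moment of $(R_t\zeta)(x)$ is at most $C\|R_t(x,\cdot)\|^2/\rho$, under both $\sigma P_t$ and $\pi$. A second use of Lemma \ref{variance} gives $\Var F\le C\|R_t\|^2/\rho^2$ under both measures.

Off the diagonal, $c_t(x,y):=\Cov_{\sigma P_t}(\zeta_x,\zeta_y)$ solves $\partial_tc=(\Delta_x+\Delta_y-2)c$ with $c_0=0$. On the diagonal, $c_t(z,z)\le p(1-p)+(1-2p)m_t(z,i)$. Hence, with $Z$ the meeting point,
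\[
c_t(x,y)\le\bb E_{x,y}\big[e^{-2\tau}\big(p(1-p)+(1-2p)m_{t-\tau}(Z,i)\big);\tau\le t\big],
\]
whereas $\pi(\zeta_x\zeta_y)=p(1-p)\bb E_{x,y}[e^{-2\tau}]$. We sum against $R_t(x,y)$, which is invariant under the symmetries of $q$. By transitivity, $m_{t-\tau}(Z,i)$ may then be replaced by its spatial average, whose modulus is at most $e^\tau\|m_t\|/\sqrt n$. By \eqref{escape},
\[
\pi(F)-\sigma P_t(F)\ge p(1-p)\|R_t\|^2-\|R_t\|\Big(\sqrt{2/\rho}\,\|m_t\|+\|m_t\|^2\Big)\ge p(1-p)\|R_t\|^2-\frac{3\|R_t\|}\rho.
\]
The claim is trivial if $\rho\|R_t\|\le6/(p(1-p))$. Otherwise it follows from Lemma \ref{overlap}.
\end{proof}

If $T_1\ge s>0$, then \eqref{lower1} gives $1-d(T_1-s;\sigma)\le Ce^{-2s}$. If $T_2-s\ge T_1$, then Lemma \ref{lower2} gives $1-d(T_2-s;\sigma)\le Ce^{-4s}$. This proves the lower bound of Theorem \ref{location}.

\subsection{Differentiating the initial condition}
For $\alpha\in[0,1]$, let $\sigma^\alpha:=\bigotimes_x((1-\alpha)\nu+\alpha\sigma_x)$. Fix $t$ and $f$. For a field $a=(a(x);x\in V)$ of vectors with zero sum and for $u\le t$, define
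\[
a_r:=e^{r(\Delta-1)}a,\qquad J_u(a):=\bb E^{\sigma^\alpha}\Big[\sum_x\partial_x^{a(x)}P_uf(\eta(t-u))\Big].
\]
Then
\begin{equation}\label{derivative}
\partial_\alpha\sigma^\alpha P_t(f)=J_t(m_0),\qquad|J_u(a)|\le C\|a\|\max|DP_uf|.
\end{equation}
Let $H(f)$ be the maximum of $\sum_{x,y}q(x,y)\varphi(y)D_{\{x,y\}}f(\eta)$ over all $\eta$ and all $\varphi\ge0$ with $\|\varphi\|\le1$.

\begin{lemma}\label{transport}
For $0\le u'\le u\le t$,
\[
|J_u(a)-J_{u'}(a_{u-u'})|\le C\int_{u'}^u\|a_{u-v}\|H(P_vf)dv,\qquad|\sigma^0P_t(f)-\pi(f)|\le\sqrt n\int_t^\infty H(P_vf)dv.
\]
\end{lemma}

\begin{proof}
Differentiate $v\mapsto J_v(a_{u-v})$ and use \eqref{commutator} with $A=\{y\}$. The first-order terms cancel against the derivative of $a_{u-v}$. What remains are the terms $q(x,y)\mc R_{xy}$, and $|\mc R_{xy}|\le\frac14\|a_{u-v}(y)\|_1D_{\{x,y\}}P_vf$. This gives the first bound. For the second, the noise preserves $\sigma^0=\nu^{\otimes V}$, so
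\[
\sigma^0(Lg)=\frac12\sum_{x,y}q(x,y)\sum_{i,j}\nu(i)\nu(j)\sigma^0(\partial_x^{ij}\partial_y^{ij}g).
\]
Hence $|\sigma^0(Lg)|\le\sqrt nH(g)$. Take $g=P_vf$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{worst}]
For $|f|\le1$ and $t\ge s(w_0)$, Lemma \ref{smooth}(a) and \eqref{first} give $|DP_tf|\le C\sqrt\rho e^{-t}$. By \eqref{derivative}, $\tv(\sigma P_t,\sigma^0P_t)\le C\sqrt Ne^{-t}$ for every configuration $\sigma$. Averaging over $\pi$ gives the upper bound, which is trivial for $t<s(w_0)$. The lower bound is \eqref{lower1} for a constant configuration. So $N\to\infty$ implies cut-off. Conversely, the marginal of one site shows that $\max_\sigma d(t;\sigma)\ge\frac12e^{-t}$. If $N$ is bounded along a subsequence, the distance stays between two constant multiples of $e^{-t}$, and there is no cut-off.
\end{proof}

\subsection{The second derivatives}
Define
\[
h_u^y(B):=\sum_xq(x,y)\mc K_u(B,\{x,y\}),\qquad h_u:=\sum_yh^y_u,\qquad\Psi_w(u)^2:=\sum_Bw^{|B|}h_u(B)^2.
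\]
Suppose that $\mc N_wf\le1$. By Lemma \ref{commute} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gram}
H(P_uf)^2\le\max_{\|\varphi\|\le1}\sum_Bw^{|B|}\Big(\sum_y\varphi(y)h_u^y(B)\Big)^2\le\frac{\Psi_w(u)^2}n.
\end{equation}
The last step holds because the matrix of this quadratic form has non-negative entries and, by transitivity, equal row sums. The next lemma reduces $\Psi_w$ to pairs of walks.

\begin{lemma}\label{pairs}
Let $M\ge4$ and $w:=w_0/(2M)$. For every $u\ge1$,
\[
\Psi_w(u)\le\frac CM\rho\|R_{u-1}\|+Ce^{-M/8}e^{-u}\sqrt{n\kappa_u^{w_0}}.
\]
\end{lemma}

\begin{proof}
Let $\bar h_u$ be the matrix $h_u(\{x,y\})$, which vanishes on the diagonal. Since $\bar h_u=-\partial_uR_u=-\mc L_2e^{\mc L_2}R_{u-1}$, we have $\|\bar h_u\|\le\|R_{u-1}\|$. By the symmetry of $\mc L_2$, each row of $\bar h_r$ has sum $2S(r)$. Dropping the non-collision constraint during a time $u-r$, we get
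\begin{equation}\label{sup}
\bar h_u(x,y)\le e^{-2(u-r)}(p_{u-r}\bar h_rp_{u-r})(x,y)\le2S(r)e^{-2(u-r)}\bar p_{2(u-r)}.
\end{equation}
By monotonicity, $S(\frac12)\le2/\rho$ and $\bar p_1\le2\rho$. So $\bar h_u(x,y)\le Ce^{-2u}$ for $u\ge1$.

Let $\bb Q$ be the sum over $x,y$ of $q(x,y)$ times the law of $(\mc C_x(u),\mc C_y(u))$. Say that $(\mc C,\mc C')$ \emph{splits} $B$ if $B\subseteq\mc C\cup\mc C'$ and $B$ meets both sets. Then $h_u(B)=\bb Q(B\text{ is split})$. If two pairs of sets split $B$, then some two-point subset of $B$ is split by both, because a complete bipartite graph is connected. Writing $h_u(B)^2$ as a double integral and summing over the other points of $B$, we obtain
\[
\Psi_w(u)^2\le w^2\sum_{\{x,y\}}\bar h_u(x,y)\int\one\{\{x,y\}\text{ is split}\}(1+w)^{|\mc C|+|\mc C'|}d\bb Q.
\]
Let $v:=Mw$. Separating the cases $k\le1/w$ and $k>1/w$ shows that $(1+w)^k\le e+e^{-M/4}(1+v)^k$. The number of split two-point sets is $|\mc C||\mc C'|$, and $vk(1+v)^k\le2((1+2v)^k-1)$. Therefore
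\[
\Psi_w(u)^2\le ew^2\|\bar h_u\|^2+4e^{-M/4}\,n\kappa^{2v}_u\max_{x,y}\bar h_u(x,y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{location}}\label{upper}
Only the upper bound remains. Let $M:=A\log3N$ with $A\ge4$, let $w:=w_0/(2M)$ and let $t:=T+1$. For $|g|\le1$, the function $f:=P_{s(w)}g$ satisfies $\mc N_wf\le1$. By \eqref{first}, \eqref{derivative} and Lemma \ref{transport} with $u'=1$,
\begin{equation}\label{master}
|\sigma P_t(f)-\pi(f)|\le C\sqrt w\|m_{t-1}\|+C\int_1^t\|m_{t-u}\|H(P_uf)du+\sqrt n\int_t^\infty H(P_uf)du.
\end{equation}
We insert \eqref{gram} and Lemma \ref{pairs}. The function $u\mapsto\rho\|m_{t-u}\|\|R_{u-1}\|/\sqrt n$ is log-convex. It is at most $1$ at $u=1$, by \eqref{escape}, and at most $\sqrt2$ at $u=t$. So it is at most $\sqrt2$ on $[1,t]$. For $u\ge t$ we have $\rho\|R_{u-1}\|\le e^{-2(u-t)}$. Finally, $\int_0^\infty e^{-u}\sqrt{n\kappa_u^{w_0}}du\le\sqrt N$ by Proposition \ref{apriori}(b). Altogether,
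\[
d(t+s(w);\sigma)\le C\Big(\frac1{\sqrt M}+\frac{T+1}M+\sqrt Ne^{-M/8}\Big)\le\frac C{\sqrt A}.
\]
Choose $A=A(\nu,\eps)$ large. Since $s(w)=\log M+C$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{general}}
Here $\sum_xp_t(x,z)\le K$ and $\sum_xq(x,z)\le K^2$. We check Proposition \ref{apriori} with $\rho=1$ and $\Lambda=8K^4$. Parts (a) and (c) hold because $\bb E|\mc C_z(t)|\le Ke^{-t}$ and $c_x\le1+K$. Let $I(t):=\max_{u\le t,\,z}e^u\beta^w_u(\{z\})$. Lemma \ref{negative} gives $\kappa^w_t(z)\le K^2e^{-2t}I(t)^2$. Duhamel's formula then gives $I\le Kw+K^3I^2$. So $I$ never reaches $2Kw$, which proves (b).

Read $\beta^w_t$ as $\max_z\beta_t^w(\{z\})$. The proofs of Lemmas \ref{commute}, \ref{smooth}(a), \ref{variance} and \ref{transport} use transitivity only through Proposition \ref{apriori}. Thus Theorem \ref{window}, \eqref{lower1} and \eqref{master} hold. The operator $\Delta$ has norm at most $2K$ on $L^2(\varpi)$. So $T_1(\sigma)\ge(\log n-C)/(2+4K)$ for every configuration, and cut-off follows.

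By \eqref{survive}, $h_u(B)\le2Ke^{-2u}$. The first inequality in \eqref{gram} and the Cauchy--Schwarz inequality give $H(P_uf)^2\le2Ke^{-2u}\max_z\kappa_u^w(z)\le Cw^2e^{-4u}$. In the reversible case the $L^2(\varpi)$-norm of $m_t$ is log-convex, so $\|m_{t-u}\|e^{-2u}\le C$ on $[1,t]$ for $t=T+1$. We conclude from \eqref{master} as in Section \ref{upper}. \qed

\section{The Gaussian profile}

We now assume \eqref{transient}, with $\bar q\rho\le K$. Constants may depend on $K$ and on the number $s$ in Theorem \ref{profile}. The second condition implies $N\to\infty$ and reads $\bar p_1=o(\rho)$. For fixed $u,\delta>0$ we have $e^{-u\lambda}\le\delta/(1+\lambda)+C(u,\delta)e^{-\lambda}$, so $\bar p_u=o(\rho)$. Recall that $\rho=\int_0^\infty e^{-v}\bar p_vdv$. Splitting the integrals at a small time and using the Cauchy--Schwarz inequality near zero, we get
\begin{equation}\label{meanfield}
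\rho\to0,\qquad\int_0^\infty e^{-v}\sqrt{\bar p_{2v}}\,dv=o(\sqrt\rho).
\end{equation}

\subsection{Averaging of the jump rates}
For $i\ne j$, let $c_x^{ij}(\eta):=\one\{\eta_x=i\}\big(\nu(j)+\sum_yq(x,y)\one\{\eta_y=j\}\big)$ be the rate at which $x$ changes from $i$ to $j$. By \eqref{green}, $\pi(c_x^{ij})=\nu(i)\nu(j)/\rho$. Two processes built from the same arrows and marks differ at a given site at time $r$ with probability at most $e^{-r}$. Hence
\begin{equation}\label{meanrate}
\big|\sigma P_r(c_x^{ij})-\nu(i)\nu(j)/\rho\big|\le Ce^{-r}/\rho.
\end{equation}

\begin{lemma}\label{average}
Fix $\eps\in(0,1)$ and write $g_u:=P_ug$. Uniformly in $|g|\le1$, $u\ge\eps$, $r\ge0$ and $\sigma$,
\[
|Dg_u|^2\le C_\eps\rho,\qquad H(g_u)=o(\sqrt\rho)e^{-2u},\qquad\sum_x\Cov_{\sigma P_r}(c_x^{ij},\partial_x^{ij}g_u)^2=o(1/\rho).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{smooth}(b) there is $w=C_\eps\rho$ with $\mc N_wg_u\le1$ for all $u\ge\eps/2$. This gives the first bound. By \eqref{betaode} there is a constant $u_0\in(0,\eps/2]$ such that $\beta_v^{2w}\le4w$ for $v\le u_0$.

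A split set contains a split two-point set. So \eqref{sup} with $r=0$ gives $h_v(B)\le2^{|B|+1}\bar qe^{-2v}\bar p_{2v}$. By \eqref{betaode}, for every $w'>0$,
\[
\Psi_{w'}(v)^2\le2n\bar qe^{-2v}\bar p_{2v}\kappa_v^{2w'}\le2ne^{-2v}\bar p_{2v}\big(\bar q\beta_v^{2w'}\big)^2.
\]
Let $s_1:=s(w_0/2)$. For $u\le s_1+1$, apply \eqref{gram} to $f=g_{u-u_0}$ with weight $w$. For $u>s_1+1$, apply it to $f=g_{s_1}$ with weight $w_0/2$. This proves the second bound.

Let $F_x:=\partial_x^{ij}g_u$. We claim that
\begin{equation}\label{hessian}
\sum_x|DP_vF_x|^2\le C_\eps\rho^2\quad\text{for every }v\ge0.
\end{equation}
We have $D_BF_x\le\one\{x\notin B\}D_{B+x}g_u$, so $\sum_x\mc N_{2w}F_x\le w\mc N_wg_u\le w$. For $v\le u_0$ the claim follows from \eqref{first}. For $v\ge u_0$, Lemma \ref{smooth}(b) gives $|DP_vF_x|^2\le C_\eps\rho P_v(F_x^2)$, and we sum using the first bound.

Changing the initial opinion at $z$ affects $\eta(v)$ only on $\mc C_z(v)$, and $\bb P(y\in\mc C_z(v))=e^{-v}p_v(y,z)$. Hence $|DP_vc_x^{ij}|\le C\rho^{-1}e^{-v}\sqrt{\bar p_{2v}}$. Also $|\Gamma(f,f')|\le C\rho^{-1}|Df||Df'|$. We insert these bounds into \eqref{covariance}, using the Efron--Stein inequality for the initial term. By Minkowski's inequality and \eqref{hessian},
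\[
\Big(\sum_x\Cov_{\sigma P_r}(c_x^{ij},F_x)^2\Big)^{1/2}\le C_\eps+\frac{C_\eps}\rho\int_0^\infty e^{-v}\sqrt{\bar p_{2v}}\,dv.
\]
This is $o(\rho^{-1/2})$ by \eqref{meanfield}.
\end{proof}

\subsection{Proof of Theorem \ref{profile}}
Let $t=\frac12\log N+s$ and $\mu^\alpha:=\sigma^\alpha P_t$. We have $\|m_{t+v}\|\le C\rho^{-1/2}e^{-v}$ for $v\ge-t$. For $v\ge-2$ and large $N$, the time derivatives $\dot m_{t+v}$ and $\ddot m_{t+v}$ satisfy the same bound. Define
\[
\phi_v(x,i):=-\rho\,\frac{\dot m_{t+v}(x,i)}{\nu(i)},\qquad X_v(\eta):=\sum_x\phi_v(x,\eta_x).
\]
Then $P_uX_v=X_{u+v}$, $\|\phi_v\|\le C\sqrt\rho e^{-v}$ and $\mu^\alpha(X_0)=\alpha\mc V$, with $0\le\mc V\le C$. By Lemma \ref{variance}, $X_0$ has bounded variance. By Lemma \ref{gauss}, it is enough to prove that
\begin{equation}\label{score}
\partial_\alpha\mu^\alpha(g)=\Cov_{\mu^\alpha}(g,X_0)+o(1),
\end{equation}
uniformly in $\sigma$, $\alpha$ and $|g|\le1$.

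Fix $\eps\in(0,1)$ and define $J_u$ with $f=g$. By \eqref{derivative} and Lemmas \ref{transport} and \ref{average},
\begin{equation}\label{left}
\partial_\alpha\mu^\alpha(g)=J_\eps(m_{t-\eps})+o(1).
\end{equation}
By Lemma \ref{variance}, replacing $X_0$ with $X_{-2\eps}$ changes the covariance in \eqref{score} by at most $C\eps$. We expand $\Cov_{\mu^\alpha}(g,X_{-2\eps})$ using \eqref{covariance}. The initial term is at most $Ce^{-t}$. The integral over $[0,\eps]$ is at most $C\sqrt\eps$, by the Cauchy--Schwarz inequality, because $\Gamma(X_v,X_v)\le C$ and $\Var_{\mu^\alpha}(g)\le1$. For $u\ge\eps$ and $v:=u-2\eps$, the integrand is
\[
\sum_x\sum_{i\ne j}\big(\phi_v(x,j)-\phi_v(x,i)\big)\,\sigma^\alpha P_{t-u}\big(c_x^{ij}\,\partial_x^{ij}g_u\big).
\]
By Lemma \ref{average} and \eqref{meanrate}, replacing $c_x^{ij}$ with $\nu(i)\nu(j)/\rho$ costs at most $o(1)e^{-u}+C_\eps e^{-t}$. Since $\sum_i\nu(i)\phi_v(x,i)=0$, the result is
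\[
J_u(-2\dot m_{t+u-2\eps})=J_\eps(-2\dot m_{t+2u-3\eps})+o(1)e^{-u},
\]
where we used Lemmas \ref{transport} and \ref{average} again. Integrating over $u\in[\eps,t]$ gives
\[
\Cov_{\mu^\alpha}(g,X_0)=J_\eps(m_{t-\eps})-J_\eps(m_{3t-3\eps})+\mc O(\sqrt\eps)+o(1).
\]
The second term is at most $C_\eps e^{-2t}$. Comparing with \eqref{left} and letting $\eps\to0$ proves \eqref{score}.

Finally, $(1+\lambda)e^{-2\lambda t}\le1$ for $t\ge\frac12$. So $\mc V\le Ne^{-2t}(1-\nu_*)/\nu_*$, with equality when all sites start with the same least likely opinion. \qed

\appendix
\section{}

The first lemma is the interpolation through $\mu\wedge\mu'$ used in \cite{PedSal1}.

\begin{lemma}\label{overlap}
For probability measures $\mu,\mu'$ on a finite set and every $f$,
\[
\big(\mu(f)-\mu'(f)\big)^2\big(1-\tv(\mu,\mu')\big)\le2\Var_\mu(f)+2\Var_{\mu'}(f).
\]
\end{lemma}

\begin{proof}
Integrate $(\mu(f)-\mu'(f))^2\le2(f-\mu(f))^2+2(f-\mu'(f))^2$ against $\mu\wedge\mu'$.
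\end{proof}

The second one is the martingale form of Carleson's embedding theorem.

\begin{lemma}\label{carleson}
Let $M$ be a right-continuous martingale and let $Y\ge0$. Suppose that $\bb E[\int_\varsigma^tY_rdr\,|\,\mc F_\varsigma]\le c$ for all stopping times $\varsigma\le t$. Then $\bb E\int_0^tM_r^2Y_rdr\le4c\,\bb E[M_t^2]$.
\end{lemma}

\begin{proof}
Stopping when $M^2$ first exceeds $\ell$ gives $\bb E\int_0^t\one\{M_r^2>\ell\}Y_rdr\le c\,\bb P(\sup_{r\le t}M_r^2>\ell)$. Integrate in $\ell$ and apply Doob's inequality.
\end{proof}

\begin{lemma}\label{gauss}
Consider a sequence of smooth families $(\mu^\alpha;\alpha\in[0,1])$ of probability measures on finite sets. Let $X$ have mean $\alpha\mc V$ under $\mu^\alpha$, with $\mc V\ge0$ and $\Var_{\mu^\alpha}(X)$ bounded. Suppose that $\partial_\alpha\mu^\alpha(g)-\Cov_{\mu^\alpha}(g,X)\to0$ uniformly in $\alpha$ and $|g|\le1$. Then $\tv(\mu^1,\mu^0)-\erf\sqrt{\mc V/8}\to0$.
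\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\mc V\to v$ and that the law of $X$ under $\mu^0$ converges to that of a variable $Y$. Let $Z_\alpha:=e^{\alpha X-\alpha^2\mc V/2}$, and let $\psi:\bb R\to[0,1]$ be continuous with compact support. By assumption, the derivative in $\alpha$ of $\mu^\alpha(g\psi(X)Z_{\alpha'}/Z_\alpha)$ tends to zero uniformly. Hence
\[
\mu^{\alpha'}(g\psi(X))=\mu^0(g\psi(X)Z_{\alpha'})+o(1),
\]
uniformly in $\alpha'$ and $|g|\le1$. Take $g=1$ and let $\psi\uparrow1$. By tightness, $\bb E[e^{\alpha Y}]=e^{\alpha^2v/2}$ for $\alpha\in[0,1]$, so $Y$ is a centered Gaussian of variance $v$. Now take $\alpha'=1$ and the supremum over $g$. We get $\tv(\mu^1,\mu^0)\to\frac12\bb E|e^{Y-v/2}-1|=\erf\sqrt{v/8}$.
\end{proof}

In the proof of Theorem \ref{profile}, $\mu^0$ may be replaced by $\pi$ in this conclusion. Indeed, Lemmas \ref{transport} and \ref{average} give $\tv(\sigma^0P_t,\pi)=o(\sqrt Ne^{-2t})=o(1)$.

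\end{document}
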